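\documentclass[journal,12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newcommand{\Ksf}{\mathsf K}\newcommand{\Usf}{\mathsf U}\newcommand{\Dsf}{\mathsf D}
\newcommand{\Tsf}{\mathsf T}\newcommand{\Ssf}{\mathsf S}\newcommand{\Lsf}{\mathsf L}
\newcommand{\Rsf}{\mathsf R}\newcommand{\qsf}{\mathsf q}
\newcommand{\Ra}{\mathsf R_{\rm avg}}\newcommand{\Rp}{\mathsf R_{\rm max}}
\newcommand{\Ac}{\mathcal A}\newcommand{\Bc}{\mathcal B}\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}\newcommand{\Ec}{\mathcal E}\newcommand{\Gc}{\mathcal G}
\newcommand{\Hc}{\mathcal H}\newcommand{\Ic}{\mathcal I}\newcommand{\Jc}{\mathcal J}
\newcommand{\Lc}{\mathcal L}\newcommand{\Pc}{\mathcal P}\newcommand{\Rc}{\mathcal R}
\newcommand{\Sc}{\mathcal S}\newcommand{\Tc}{\mathcal T}\newcommand{\Uc}{\mathcal U}
\newcommand{\Vc}{\mathcal V}\newcommand{\E}{\mathbb E}\newcommand{\F}{\mathbb F}
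\newtheorem{thm}{Theorem}\newtheorem{lem}{Lemma}
\theoremstyle{definition}\newtheorem{rem}{Remark}\newtheorem{example}{Example}

\begin{document}
\title{The Capacity Region of Interactive Secure Aggregation with Uncoded Groupwise Keys}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In secure aggregation, a server computes the sum of the inputs of $\Ksf$ users and learns nothing else, although some users drop out and others collude with it. With keys from a trusted dealer and many users, each user uploads about one symbol per input symbol. With uncoded groupwise keys, that is, independent keys each held by $\Ssf$ users, two-round schemes are known to upload more. This paper determines how much of that loss remains when the number of rounds is unrestricted. Let a fraction $\delta$ of the users drop out, let a fraction $\tau<1-\delta$ collude, and put $p=(\delta/(1-\tau))^{\Ssf-1}$. Suppose that these users are chosen independently of the public randomness of the scheme, while the dropout times may be chosen adaptively. We prove that, as $\Ksf\to\infty$, the capacity region of the average and peak upload rates is given by $\Ra\geq1$, $\Rp\geq2/(2-p)$, and $\Rp+(1-p)\Ra\geq2$. The optimal per-user rate is therefore $1/(1-p/2)$, whereas the two-round optimum without collusion is $1/(1-p)$. The converse holds for all schemes with any number of rounds. Against a worst-case adversary, we achieve the corner point $(1,1+p)$ with perfect security, and we show that the optimal average rate with $r$ rounds is $1+\Theta(1/r)$.
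\end{abstract}

\section{Introduction}
\subsection{Background on secure aggregation for federated learning}
In federated learning~\cite{mcmahan}, a server improves a model by summing updates that users compute from their own data. A single update can reveal the data behind it, so the server should see only the sum. Secure aggregation, introduced by Bonawitz \emph{et al.}~\cite{bonawitz}, gives this guarantee even if users disconnect during the protocol or share their secrets with the server.

Under computational assumptions the guarantee is nearly free for long inputs. Pairs of users expand short common seeds into masks, and each user uploads little more than one vector of the length of its input~\cite{bonawitz,bell}. These protocols run for several rounds. They return the sum over a set of users that contains everyone who stayed to the end.

\subsection{Information theoretic secure aggregation}
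Zhao and Sun~\cite{zhaosun} asked what the guarantee costs against an adversary of unlimited computing power. They found the optimal two-round rates when a dealer may distribute arbitrarily correlated keys. For many users, the total upload is again about one input length per user. LightSecAgg~\cite{light} reaches the same rates with smaller coded keys.

To dispense with coded keys, Wan \emph{et al.}~\cite{wan1} introduced uncoded groupwise keys. These keys are independent, and each is held by a group of $\Ssf$ users. The case $\Ssf=2$ is the familiar setting of pairwise keys. The restriction costs no communication if nobody drops out~\cite{summation}, or if the groups are larger than the number of dropouts~\cite{wan1}; see~\cite{zhang} for large groups with collusion. For smaller groups, Wan, Sun, Ji, Mi, and Caire~\cite{wan2} found the exact two-round capacity region without collusion. If a fraction $\delta$ of many users may drop out, the optimal upload rate is $1/(1-\delta^{\Ssf-1})$. Their work is the closest to ours and is our starting point.

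Their theorem leaves open whether the loss is caused by the keys or by the limit of two rounds. The converse in~\cite{wan2} uses the fact that a user whose first message arrives must be counted in the sum, even if it is never heard from again. With more rounds this is no longer forced. A user can send its input without redundancy, repair losses later, and be left out if it disappears before the repair. We are not aware of a previous lower bound that applies to such schemes and stays above the trivial rate $1$ for many users.

Other related work uses different resources. Turbo-Aggregate~\cite{turbo} and SwiftAgg+~\cite{swift} pass secret shares between groups of users, and~\cite{yi,zhu} charge for the distribution of keys, which is free in~\cite{wan2} and here. Chor and Kushilevitz~\cite{chor} studied interactive summation without dropouts. Interactive secure summation is also the subject of the recent preprint~\cite{sun}, whose full text was not available to us.

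\subsection{Main Contribution}
We characterize the capacity region for many users and an unrestricted number of rounds, for every fixed $\Ssf\geq2$ and with both dropouts and collusion. We distinguish the average upload from the largest upload of any one user.
\begin{itemize}
\item We prove a converse that holds for every number of users and rounds. It orders the users by the round in which their inputs become recoverable, and it tests each user against a burst of dropouts in that round. It shows that no amount of interaction removes the loss for all users.
\item We give a scheme that meets the converse when the adversary chooses users without seeing the public randomness. Its main idea is to use each user's spare upload budget twice. The budget is first a reserve for that user's own repairs. Once the user is safely counted, the unspent reserve protects later users.
\item Against the worst-case adversary of~\cite{zhaosun,wan2}, we show that the loss can be removed on average. We find the exact peak rate that this requires, and we show that the excess average rate with $r$ rounds is $\Theta(1/r)$.
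\end{itemize}

Several ingredients are borrowed. The averaging over keys in~\eqref{eq:second} is the Shearer-type step of the converse in~\cite{wan2}. Our ``seals'' are a Vandermonde version of the first-round message of~\cite{wan2}. Our ``deposits'' are packed secret sharing~\cite{fy}, used as in~\cite{light}, and the extraction of masks by a Vandermonde matrix is as in~\cite{dn}. Charging costly recovery steps to the adversary's limited supply of faults is the idea of player elimination~\cite{hmp}. Random assignment of roles against an oblivious adversary appears in~\cite{bell,turbo}.

\subsection{Paper Organization}
Section~\ref{sec:model} defines the problem and Section~\ref{sec:main} states the results. The converse is proved in Section~\ref{sec:converse}, and the schemes are given in Section~\ref{sec:ach}. Section~\ref{sec:concl} lists what remains open. Three lemmas are proved in the Appendices.

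\subsection{Notation Convention}
We write $[n]=\{1,\ldots,n\}$. For a set $\Sc$ of users, $\Sc^c=[\Ksf]\setminus\Sc$ and $W_{\Sc}=(W_k:k\in\Sc)$, and similarly for other variables. The subscript $-k$ stands for $[\Ksf]\setminus\{k\}$. Entropies are measured in symbols of the field $\F_{\qsf}$. Constants in $O(\cdot)$ and $\Theta(\cdot)$ depend only on $\Ssf$, $\delta$, and $\tau$.

\section{System Model}
\label{sec:model}
There are $\Ksf$ users. At most $\Dsf=\Ksf-\Usf$ of them drop out, and at most $\Tsf$ collude with the server, where $\Tsf<\Usf$ and $2\leq\Ssf\leq\Ksf-\Tsf$. All parties follow the protocol. User $k$ has an input $W_k$, uniform on $\F_{\qsf}^{\Lsf}$, and private randomness $Z_{\{k\}}$. Each set $\Vc$ of $\Ssf$ users shares a key $Z_{\Vc}$. All these variables are mutually independent, and the keys may have any finite size. Let $V_k$ denote everything that user $k$ holds: its input, its private randomness, and its keys.

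{\it Transmission.}
A scheme has $r$ rounds. A \emph{dropout pattern} is a chain
\[
[\Ksf]=\Uc_0\supseteq\Uc_1\supseteq\cdots\supseteq\Uc_r,\qquad|\Uc_r|\geq\Usf .
\]
In round $t$, each user $k\in\Uc_{t-1}$ sends a message $X_{k,t}$. The message is \emph{timely} if $k\in\Uc_t$ and \emph{late} otherwise. The server then broadcasts $\Uc_t$ and the timely messages. The message $X_{k,t}$ is any function of $V_k$ and the earlier broadcasts. Its length, which may be zero, is determined by $k$, $t$, and $\Uc_1,\ldots,\Uc_{t-1}$. Our schemes need only the lists $\Uc_t$ from the broadcasts.

{\it Decoding.}
The pattern determines an output set $\Ac\supseteq\Uc_r$, and we require
\begin{align}
H\Big(\sum_{k\in\Ac}W_k\,\Big|\,\text{timely messages}\Big)=0.\label{eq:dec}
\end{align}

{\it Security.}
Late messages may still reach the server. For a colluding set $\Tc$ we therefore require
\begin{align}
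I\Big(W_{[\Ksf]};\,\text{all messages sent}\,\Big|\,\sum_{k\in\Ac}W_k,\,V_{\Tc}\Big)=0.\label{eq:sec}
\end{align}

{\it Rates.}
The \emph{load} $\ell_k$ is the total number of symbols that user $k$ sends, divided by $\Lsf$. We require
\begin{align}
\frac1{|\Uc_r|}\sum_{k\in\Uc_r}\ell_k\leq\Ra,\qquad\max_{k\in[\Ksf]}\ell_k\leq\Rp.\label{eq:rates}
\end{align}
A scheme is \emph{valid} for a colluding set and a pattern if~\eqref{eq:dec}--\eqref{eq:rates} hold for them.

{\it Adversary.}
Against the \emph{worst-case} adversary, one scheme must be valid for every $\Tc$ with $|\Tc|\leq\Tsf$ and every pattern.

The \emph{oblivious} adversary first chooses $\Tc$ and an ordered list $\pi$ of $\Dsf$ distinct users. A public random seed then selects the scheme. After seeing the seed, the adversary decides how many users from the head of the list drop out in each round. Formally, a pattern \emph{follows} $\pi$ if each $\Uc_t^c$ is an initial segment of $\pi$. The \emph{failure probability} is at most $\epsilon$ if, for each $(\Tc,\pi)$, with probability at least $1-\epsilon$ the selected scheme is valid for $\Tc$ and all patterns that follow $\pi$. This covers every pattern that is fixed in advance. A worst-case scheme is a special case with $\epsilon=0$.

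{\it Objective.}
Fix $\Ssf\geq2$, $\delta>0$, and $\tau\geq0$ with $\delta+\tau<1$. Let $\Dsf=\lfloor\delta\Ksf\rfloor$ and $\Tsf=\lfloor\tau\Ksf\rfloor$, and define
\begin{align}
p=\Big(\frac{\delta}{1-\tau}\Big)^{\Ssf-1}.
\end{align}
A pair $(\Ra,\Rp)$ is achievable if, as $\Ksf\to\infty$, there are schemes with rates $(\Ra+o(1),\Rp+o(1))$ and failure probability $o(1)$. Both $\Lsf$ and $r$ may depend on $\Ksf$. The capacity region $\Rc^\star$ is the closure of the set of achievable pairs. The region $\Rc^\star_{\rm wc}\subseteq\Rc^\star$ is defined in the same way for the worst-case adversary.

{\it Existing results.}
For $r=2$ and the worst-case adversary, our requirements force $\Ac=\Uc_1$, which is the requirement in~\cite{zhaosun,wan2}. Indeed, the messages sent do not depend on $\Uc_2$. The case $\Uc_2=\Uc_1$ shows that they determine $\sum_{k\in\Uc_1}W_k$, and~\eqref{eq:sec} with $\Tc=\emptyset$ then excludes any other output set. We quote the following theorem for comparison only.

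\begin{thm}[\cite{wan2}]
\label{thm:old}
For two-round schemes with $\Tsf=0$, the per-user rates $\Rsf_1$ and $\Rsf_2$ of the two rounds have the capacity region
\[
\Rsf_1\geq\frac{\binom{\Ksf-1}{\Ssf-1}}{\binom{\Ksf-1}{\Ssf-1}-\binom{\Dsf-1}{\Ssf-1}},\qquad\Rsf_2\geq\frac1{\Usf}.
\]
\end{thm}
As $\Ksf\to\infty$, the smallest total $\Rsf_1+\Rsf_2$ tends to $1/(1-p)$.

\section{Main Result}
\label{sec:main}
\begin{thm}
\label{thm:main}
The capacity region of interactive secure aggregation with uncoded groupwise keys is
\begin{align}
\Rc^\star=\Big\{(\Ra,\Rp):\ \Ra\geq1,\ \ \Rp\geq\frac2{2-p},\ \ \Rp+(1-p)\Ra\geq2\Big\}.\label{eq:region}
\end{align}
\end{thm}

\begin{thm}
\label{thm:wc}
Against the worst-case adversary, the smallest $\Rp$ with $(1,\Rp)\in\Rc^\star_{\rm wc}$ is $1+p$. Against either adversary, the infimum $\Ra^\star(r)$ of the average rates achievable with a fixed number $r\geq2$ of rounds satisfies
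\begin{align}
1+\frac{p}{r+1-p}\leq\Ra^\star(r)\leq1+O\Big(\frac1r\Big).\label{eq:rounds}
\end{align}
\end{thm}

Section~\ref{sec:converse} proves the lower bounds in both theorems, and Section~\ref{sec:ach} proves the upper bounds. We note the following points.
\begin{itemize}
\item The region has two corner points, $(1,1+p)$ and $\big(\frac1{1-p/2},\frac1{1-p/2}\big)$. Compared with Theorem~\ref{thm:old}, interaction replaces $p$ by $p/2$ in the optimal per-user rate. With pairwise keys, no collusion, and $\delta=1/2$, the rate falls from $2$ to $4/3$.
\item Dealer keys~\cite{zhaosun} and computational security~\cite{bonawitz} both allow $\Rp=1$. Theorem~\ref{thm:main} separates uncoded groupwise keys from both, for any number of rounds.
\item Every point of $\Rc^\star$ is approached within $\eta$ using $O(\eta^{-3})$ rounds, independently of $\Ksf$. The schemes are explicit and linear. Their failure probability is exponentially small in $\Ksf$.
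\item The converse uses security only in the execution without dropouts. Allowing a leakage of $o(\Ksf\Lsf)$ symbols in~\eqref{eq:sec} would not enlarge the region, since it only adds that amount to the bound in~\eqref{eq:leak}.
\end{itemize}

\section{Converse Proof of Theorems~\ref{thm:main} and~\ref{thm:wc}}
\label{sec:converse}
We prove a bound for finite $\Ksf$. Let $N=\Ksf-\Tsf$ and $p_{\Ksf}=\binom{\Dsf}{\Ssf-1}/\binom{N-1}{\Ssf-1}\leq1$.

\begin{thm}
\label{thm:finite}
Every $r$-round scheme with rates $(\Ra,\Rp)$ and failure probability at most $\epsilon<1$ satisfies $\Ra\geq1$ and
\begin{align}
\min\{\Rp-1,\ r(\Ra-1)\}+(1-p_{\Ksf})(\Ra-1)\geq p_{\Ksf}-\frac{p_{\Ksf}}N-2\epsilon.\label{eq:finite}
\end{align}
\end{thm}

Since $p_{\Ksf}\to p$, this gives $\Rp+(1-p)\Ra\geq2$ and the lower bound in~\eqref{eq:rounds}. An average never exceeds a maximum, so we may also apply it with $\Rp$ in place of $\Ra$. This gives $\Rp\geq2/(2-p)$. It remains to prove Theorem~\ref{thm:finite}.

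Choose uniformly at random a set $\Tc$ of $\Tsf$ users and a list $\pi$ of $\Dsf$ users outside $\Tc$. Let $\Dc$ be the set of users in $\pi$. By averaging, some value of the seed succeeds for at least a fraction $1-\epsilon$ of these choices. We fix that value.

The execution without dropouts is the \emph{reference execution}. Its pattern follows every list, so it satisfies~\eqref{eq:dec} and~\eqref{eq:rates}, with $\Ac=[\Ksf]$. Let $M_t$ be its messages up to round $t$, and let $M=M_r$. The \emph{burst} $(\Dc,t)$ is the pattern in which the users in $\Dc$ drop out in round $t$ and nobody else drops out.

Call $\Tc$ \emph{secure} if the reference execution satisfies~\eqref{eq:sec} for $\Tc$. Call $\Dc$ \emph{good} if all $r$ bursts $(\Dc,t)$ satisfy~\eqref{eq:dec} and~\eqref{eq:rates}. Each of these two properties fails with probability at most $\epsilon$.

In any execution, $V_{-k}$ and the messages of user $k$ up to round $t$ determine all messages up to round $t$. Moreover, $W_k$ is independent of $V_{-k}$. Hence:
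\begin{itemize}
\item[($*$)] If $V_{-k}$ and the messages up to round $t$ determine $W_k$, then user $k$ has sent at least $\Lsf$ symbols by the end of round $t$.
\end{itemize}
Under~\eqref{eq:dec}, this applies to every $k\in\Ac$ with $t=r$. So every final survivor has load at least $1$, and $\Ra\geq1$.

Define the \emph{completion round} of user $k$ as
\[
t_k=\min\{t:\ H(W_k\mid M_t,V_{-k})=0\}\in[r].
\]
Let $\prec$ order the users by their completion rounds, with ties broken arbitrarily. Write $W_{\prec k}=(W_j:j\prec k)$. For $k\notin\Dc$, define
\begin{align}
\lambda(k,\Dc)=\frac1{\Lsf}H\big(W_k\mid M,\,W_{\prec k},\,V_{(\Dc\cup\{k\})^c}\big)\in[0,1].
\end{align}
The first lemma shows that $\lambda$ is a repair cost.

\begin{lem}
\label{lem:burst}
If $\Dc$ is good and $k\notin\Dc$, then user $k$ has load at least $1+\lambda(k,\Dc)$ in the burst $(\Dc,t_k)$.
\end{lem}
\begin{proof}
Put $t=t_k$, and let $\Ac$ be the output set of the burst. The messages sent up to round $t$ are the same as in the reference execution. By ($*$), user $k$ sends at least $\Lsf$ symbols in these rounds.

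Let $j\in\Ac\cap\Dc$. User $j$ sends no timely message after round $t-1$. Thus $M_{t-1}$ and $V_{-j}$ determine all timely messages of the burst. They then determine $\sum_{i\in\Ac}W_i$, and hence $W_j$. It follows that $t_j<t_k$, so $j\prec k$.

Let $Y$ consist of the messages of user $k$ after round $t$ in the burst. Together, $M_t$, $Y$, and $V_{(\Dc\cup\{k\})^c}$ determine all timely messages, and hence $\sum_{i\in\Ac}W_i$. We have $k\in\Ac$, and every other summand is contained in $W_{\prec k}$ or in $V_{(\Dc\cup\{k\})^c}$. Therefore $\Lsf\lambda(k,\Dc)\leq H(Y)$, which is at most the length of $Y$.
\end{proof}

The second lemma shows that these costs cannot all be small.

\begin{lem}
\label{lem:avg}
Let $\Tc$ be secure and let $\Hc=\Tc^c$. Choose a uniform $\Dsf$-subset $\Dc$ of $\Hc$ and then a uniform user $k\in\Hc\setminus\Dc$. With $\ell_j$ denoting the loads in the reference execution,
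\begin{align}
\E\,\lambda(k,\Dc)\geq1-\frac{1-p_{\Ksf}}N\sum_{j\in\Hc}\ell_j-\frac{p_{\Ksf}}N.\label{eq:avg}
\end{align}
\end{lem}
\begin{proof}
The set $\Bc=\Dc\cup\{k\}$ is a uniform $(\Dsf+1)$-subset of $\Hc$, and $k$ is uniform in $\Bc$. Since $V_{\Bc^c}$ contains every input outside $\Bc$, the chain rule in the order $\prec$ gives
\begin{align}
\Lsf\sum_{j\in\Bc}\lambda(j,\Bc\setminus\{j\})
&=H(W_{\Bc}\mid M,V_{\Bc^c})\nonumber\\
&=(\Dsf+1)\Lsf-H(M\mid V_{\Bc^c})+H(M\mid W_{[\Ksf]},V_{\Bc^c}).\label{eq:chain}
\end{align}
We bound the last two entropies in turn.

For $j\in\Hc$, let $a_j=\sum_tH(X_{j,t}\mid M_{t-1},X_{1,t},\ldots,X_{j-1,t},V_{\Tc})$. Each message is determined by the earlier rounds and the sender's data. Hence $\sum_{j\in\Hc}a_j=H(M\mid V_{\Tc})$. Since $\Tc\subseteq\Bc^c$, we also have $H(M\mid V_{\Bc^c})\leq\sum_{j\in\Bc}a_j$. Thus
\begin{align}
\E\,H(M\mid V_{\Bc^c})\leq\frac{\Dsf+1}NH(M\mid V_{\Tc}).\label{eq:first}
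\end{align}

Next, let $Y_1,\ldots,Y_n$ list the keys and private random variables whose holders all lie in $\Hc$. Let $\Ic$ index those whose holders all lie in $\Bc$. Put $C=(W_{[\Ksf]},V_{\Tc})$ and $b_i=I(M;Y_i\mid C,Y_{[i-1]})$. Then $\sum_ib_i=H(M\mid C)$, and
\[
H(M\mid W_{[\Ksf]},V_{\Bc^c})
=\sum_{i\in\Ic}I\big(M;Y_i\mid C,Y_{[i-1]},Y_{[n]\setminus\Ic}\big)\geq\sum_{i\in\Ic}b_i .
\]
The inequality holds because $C,Y_1,\ldots,Y_n$ are independent, so conditioning on further $Y_j$ cannot decrease the information about $Y_i$. Each index belongs to $\Ic$ with probability at least $\binom{\Dsf+1}{\Ssf}/\binom N{\Ssf}=p_{\Ksf}(\Dsf+1)/N$. Therefore
\begin{align}
\E\,H(M\mid W_{[\Ksf]},V_{\Bc^c})\geq\frac{\Dsf+1}N\,p_{\Ksf}\,H(M\mid W_{[\Ksf]},V_{\Tc}).\label{eq:second}
\end{align}

By security, $M$ reveals at most the sum of the inputs, so
\begin{align}
H(M\mid V_{\Tc})-H(M\mid W_{[\Ksf]},V_{\Tc})\leq\Lsf.\label{eq:leak}
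\end{align}
Take expectations in~\eqref{eq:chain}, insert~\eqref{eq:first}--\eqref{eq:leak}, and divide by $(\Dsf+1)\Lsf$. This yields
\[
\E\,\lambda(k,\Dc)\geq1-\frac{1-p_{\Ksf}}{N\Lsf}H(M\mid V_{\Tc})-\frac{p_{\Ksf}}N .
\]
Finally, $H(M\mid V_{\Tc})=\sum_{j\in\Hc}a_j\leq\Lsf\sum_{j\in\Hc}\ell_j$.
\end{proof}

We now average~\eqref{eq:avg} over $\Tc$. The right-hand side is at most $1$, so the insecure sets cost at most $\epsilon$. Discarding the sets $\Dc$ that are not good costs at most another $\epsilon$. The mean of $\frac1N\sum_{j\in\Hc}\ell_j$ is at most $\Ra$. Hence
\begin{align}
\Lambda:=\E\big[\lambda(k,\Dc)\,\mathbf 1\{\Dc\text{ is good}\}\big]\geq1-(1-p_{\Ksf})\Ra-\frac{p_{\Ksf}}N-2\epsilon,\label{eq:Lambda}
\end{align}
where now, given $\Dc$, the user $k$ is uniform on $\Dc^c$.

Lemma~\ref{lem:burst} gives $\Rp-1\geq\Lambda$. For the dependence on $r$, fix a good $\Dc$ and a round $t$. In the burst $(\Dc,t)$ all $\Usf$ survivors have load at least $1$. By Lemma~\ref{lem:burst},
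\[
\Ra-1\geq\frac1{\Usf}\sum_{k\notin\Dc:\,t_k=t}\lambda(k,\Dc).
\]
Summing over $t\in[r]$ and averaging over $\Dc$ gives $r(\Ra-1)\geq\Lambda$. Together with~\eqref{eq:Lambda}, these two bounds prove Theorem~\ref{thm:finite}.

\section{Achievability Proof of Theorems~\ref{thm:main} and~\ref{thm:wc}}
\label{sec:ach}
The following example previews the accounting and ignores vanishing terms. The full schemes and their analysis come after it.

\begin{example}[$(\Ssf,\delta,\tau)=(2,1/2,0)$]
Users take turns in small batches. A user masks its input with short keys, one shared with each other user. Each key holder then secret-shares the sum of its keys over the batch. This is cheap, because one sum serves the whole batch. If half of the users vanish between the two steps, the batch members must resend half of their masks. Their load is then $3/2$. Only a few batches can meet a large burst, so the average load is $1$.

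To lower the peak, group many batches into an epoch. Mask one third of each input with keys shared with users of the preceding epoch, whom we call sponsors. A sponsor holds such keys of total size $1/3$. In advance, it computes parity checks of size $1/6$, which can restore half of those keys. It sends the checks in a form that tolerates dropouts, at a cost of $2\cdot\frac16=\frac13$.

After a burst, the members of the epoch outside the current batch supply the keys that they shared with lost sponsors, at a cost of $1/6$ each. The parity checks then restore the corresponding keys of the current batch. That batch resends only half of its remaining two thirds, at a cost of $1/3$. An epoch that meets a burst does not sponsor the next one, which is served by a costlier method. Thus nobody pays more than one of the three charges, and the peak load is $4/3$.
\hfill$\square$
\end{example}

\subsection{Building blocks}
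Put $s=\Ssf-1$ and $\sigma=1-\delta-\tau$, so that $\Usf-\Tsf\geq\sigma\Ksf$. We work over an extension $\F$ of $\F_{\qsf}$ with more than $2\Ksf^{\Ssf}$ elements. A \emph{word} is an element of $\F^{\Usf-\Tsf}$. The \emph{size} $|v|$ of a vector is its number of $\F_{\qsf}$-symbols divided by $\Lsf$. Only finitely many sizes occur below, and they are rational and do not depend on $\Lsf$. We choose $\Lsf$ so that every key and every piece of data consists of whole words.

{\it Fresh keys.}
A fresh key for a set $\Gc$ of at most $\Ssf$ users is the sum, over all $\Ssf$-sets $\Vc\supseteq\Gc$, of an unused segment of $Z_{\Vc}$. The keys $Z_{\Vc}$ are uniform, and everyone in $\Gc$ can compute this sum. If $\Gc$ meets $\Tc$, the fresh key is a function of $V_{\Tc}$. Otherwise some $\Vc\supseteq\Gc$ avoids $\Tc$, because $\Ssf\leq\Ksf-\Tsf$. The fresh key is then \emph{hidden}: it is uniform and independent of the inputs, $V_{\Tc}$, and all other fresh keys.

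{\it Seals.}
Let $\Jc$ be a set of tuples of users, each of length at most $s$, with repeated entries allowed. Let $n>e\geq0$. To \emph{seal} a vector $v$ with parameters $(\Jc,n,e)$, user $k$ cuts $v$ into $n-e$ equal pieces. For each $J\in\Jc$, it takes a fresh key $Z_{k,J}$ of the size of one piece, shared by $k$ and the entries of $J$. It sends the $n$ pieces
\begin{align}
(v,\underbrace{0,\ldots,0}_{e})+\sum_{J\in\Jc}\big(1,\gamma_J,\ldots,\gamma_J^{n-1}\big)Z_{k,J},\label{eq:seal}
\end{align}
where the $\gamma_J\in\F$ are fixed, distinct, and nonzero. The cost is $|v|\,n/(n-e)$. The seal is \emph{admissible} if at least $n$ tuples in $\Jc$ avoid $\Tc$.

{\it Deposits.}
Fix distinct points $\theta_1,\ldots,\theta_{\Ksf},\omega_1,\ldots,\omega_{\Usf-\Tsf}\in\F$. To \emph{deposit} a word $v$, user $k$ draws a uniform polynomial $f$ of degree less than $\Usf$ with $f(\omega_i)=v_i$ for all $i$. It sends
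\begin{align}
\big(f(\theta_j)+P_{k,j}:\ j\in[\Ksf]\big),\label{eq:deposit}
\end{align}
where the \emph{pad} $P_{k,j}$ is a fresh key for $\{k,j\}$. Longer vectors are deposited word by word. The cost is $|v|\,\Ksf/(\Usf-\Tsf)\leq|v|/\sigma$.

A word is \emph{stored} if it is a publicly known $\F$-linear combination of timely deposited words and of words in timely seals. A vector is stored if all its words are.

{\it Opening.}
Consider a stored word, and let $\mu_d$ be the coefficient of deposit $d$ in it. Let $f_d$ be the polynomial of that deposit and $k_d$ its sender. To \emph{open} the word, each surviving user $j$ sends $\sum_d\mu_dP_{k_d,j}$. By~\eqref{eq:deposit}, this gives the server the value at $\theta_j$ of $F=\sum_d\mu_df_d$. Any $\Usf$ replies determine $F$ and hence the word. Opening a vector of size $1$ costs each user $O(1/\Ksf)$.

\begin{lem}
\label{lem:seal}
Suppose that the users in a set $\Bc$ have sent timely seals of vectors $v_k$ of equal size, with the same parameters $(\Jc,n,e)$. If $\sum_{k\in\Bc}Z_{k,J}$ is stored for all but at most $e$ tuples $J$, then $\sum_{k\in\Bc}v_k$ is stored.
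\end{lem}
\begin{proof}
Add the seals and subtract the stored key sums. The last $e$ pieces give linear equations in the missing sums, with coefficient columns $\gamma_J^{n-e}(1,\gamma_J,\ldots,\gamma_J^{e-1})$. Any $e$ or fewer of these columns are independent. So the missing sums are stored, and the first $n-e$ pieces give $\sum_kv_k$.
\end{proof}

{\it Assisted deposits.}
This two-round procedure moves the overhead of a deposit away from its owner $k$. First, every surviving user $j$ deposits a fresh key $Z_{k,j}$ for $\{k,j\}$, of size $|v|/(\Usf-\Tsf)$. Let $\Jc$ be the set of users who survive that round. Then user $k$ seals $v$ with these keys and parameters $(\Jc,\Usf-\Tsf,0)$. The seal is admissible because $|\Jc|\geq\Usf$. If $k$ survives, then $v$ is stored by Lemma~\ref{lem:seal}. The cost is $|v|$ for the owner, plus $O(|v|/\Ksf)$ for every user.

Call a key \emph{primary} if it is reserved for sealing an input or part of an input. Call the keys of the other seals \emph{secondary}. The following lemma, proved in Appendix~\ref{app:sec}, gives the security of both schemes.

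\begin{lem}
\label{lem:sec}
Fix a pattern and a set $\Tc$ with $|\Tc|\leq\Tsf$. Suppose that the execution consists of admissible seals and of deposits, followed by one opening of $\sum_{k\in\Ac}W_k$. Suppose also that:
\begin{itemize}
\item each key serves as a mask in at most one seal;
\item each sealed vector is part or all of an input, or is a function of primary keys;
\item each deposited vector is a function of inputs and of primary and secondary keys.
\end{itemize}
Then~\eqref{eq:sec} holds.
\end{lem}

Both schemes below meet the three listed conditions by construction. Each builds up a set $\Ac$ whose input sum is stored, idles if it finishes early, and opens the sum in the last round. We therefore only need to check storage, admissibility, and loads.

\subsection{A scheme for the worst-case adversary}
Fix an integer $m\geq2$. Split the users into $m$ batches of size at most $\lceil\Ksf/m\rceil$, and process the batches in turn. When a batch begins, let $\Cc$ be the set of survivors and let $d=\Ksf-|\Cc|$. Set
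\[
\Jc=\Cc^s,\qquad n=(\Ksf-d-\Tsf)^s,\qquad e=\lfloor n/m\rfloor,\qquad\Lc=\emptyset .
\]
The set $\Lc$ records the tuples whose keys have been repaired.
\begin{enumerate}
\item Each surviving member of the batch seals its input with $(\Jc,n,e)$.
\item Let $\Bc$ be the set of members who have survived so far. In one round, every surviving user deposits $\sum_{k\in\Bc}Z_{k,J}$ for each tuple $J$ in which it appears. Let $\Lc'$ be the set of tuples none of whose entries survives this round. If $|\Lc'\setminus\Lc|\leq e$, add $\Bc$ to $\Ac$ and move to the next batch.
\item Otherwise, each surviving member $k$ makes an assisted deposit of $(Z_{k,J}:J\in\Lc'\setminus\Lc)$. Set $\Lc=\Lc'$ and return to Step 2.
\end{enumerate}

{\it Storage and admissibility.}
When $\Bc$ is added to $\Ac$, the key sums for $J\notin\Lc'$ have just been deposited. The sums for $J\in\Lc$ are stored because every member of $\Bc$ completed all repairs. At most $e$ sums are missing, so Lemma~\ref{lem:seal} applies. The set $\Bc$ contains every member who survives to the end. The seals are admissible because $\Cc$ contains at least $\Ksf-d-\Tsf$ users outside $\Tc$.

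{\it Rounds.}
Consider one execution of Step 3. Let $y$ be the number of dropouts between the test that triggered it and the previous test of this batch, or the start of the batch if there was none. Every tuple in $\Lc'\setminus\Lc$ contains one of these users, so
\begin{align}
\frac{(\sigma\Ksf)^s}m\leq\frac nm<|\Lc'\setminus\Lc|\leq s\,y\,\Ksf^{s-1}.\label{eq:y}
\end{align}
Different executions count different dropouts, so the values of $y$ sum to at most $\Ksf$. Hence Step 3 runs $O(m)$ times in total, and $O(m)$ rounds suffice.

{\it Loads.}
Each key has size $\kappa=1/(n-e)\leq(1+2/m)/n=O(\Ksf^{-s})$. A user's input seal costs at most $1+2/m$. At most $\Dsf-d$ users of $\Cc$ ever drop out, so its own repairs cost at most
\[
(\Dsf-d)^s\kappa\leq\Big(1+\frac2m\Big)\Big(\frac{\Dsf-d}{\Ksf-\Tsf-d}\Big)^s\leq\Big(1+\frac2m\Big)p .
\]
By~\eqref{eq:y}, the repairs of all users together have size at most $\lceil\Ksf/m\rceil\sum s\,y\,\Ksf^{s-1}\kappa=O(\Ksf/m)$. They add $O(1/m)$ to the average load, and assisting them costs each user $O(1/m)$. Each of the $O(m)$ executions of Step 2 costs a user $O(\Ksf^{s-1}\kappa)=O(1/\Ksf)$. Thus, for all colluding sets and patterns,
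\begin{align}
\Ra\leq1+O\Big(\frac1m+\frac m{\Ksf}\Big),\qquad\Rp\leq1+p+O\Big(\frac1m+\frac m{\Ksf}\Big).
\end{align}
This proves $(1,1+p)\in\Rc^\star_{\rm wc}$. It also proves the upper bound in~\eqref{eq:rounds} once $r$ exceeds a constant. For smaller $r\geq2$, all users simply deposit their inputs, at rate at most $1/\sigma+o(1)$. This completes the proof of Theorem~\ref{thm:wc}.

\subsection{A scheme for the whole region}
Fix a rational $z\in(0,1)$. Split each input into a part $W_k^0$ of size $1-z$ and a part $W_k^1$ of size $z$. Let $m$ be a large integer and put $\eta=1/m$. We take $\Ksf$ sufficiently large in terms of $m$, and we put $b=\eta^2\Ksf$.

The seed is a uniformly random ordered partition of the users into $m^2$ \emph{epochs} of size $\lfloor b\rfloor$ or $\lceil b\rceil$. Each epoch is cut into $m$ batches of size at most $2\eta b$. Call the seed \emph{typical} if
\begin{align}
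\Big|\,|E\cap\Sc|-\frac{b\,|\Sc|}{\Ksf}\Big|\leq\eta b\label{eq:typ}
\end{align}
for every epoch $E$ and every set $\Sc$ that is either $\Tc$ or a contiguous segment of $\pi$.

Hoeffding's inequality for sampling without replacement~\cite{hoeffding} states that $|E\cap\Sc|$ deviates from its mean by at least $a|E|$ with probability at most $2\exp(-2a^2|E|)$. Taking $a=\eta/2$ and a union bound, the seed fails to be typical with probability at most $2m^2(\Ksf^2+1)\exp(-\eta^2(b-1)/2)$. We prove validity for every typical seed and every pattern that follows $\pi$.

The epochs are processed in turn. The first epoch is a \emph{fallback} epoch, and so is each epoch that directly follows an \emph{interrupted} one, as defined below. In a fallback epoch, all surviving members make assisted deposits of their inputs, and those who survive join $\Ac$. All other epochs are \emph{regular}.

{\it Parameters of a regular epoch.}
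When the epoch begins, let $\Cc$ be the set of survivors and let $x=1-|\Cc|/\Ksf$. Let $\Ec$ be the surviving members of this epoch. Let $\Pc$ be the surviving members of the preceding epoch, whom we call \emph{sponsors}. Put
\[
\alpha=1-\tau-x-5\eta,\qquad\beta=\delta-x+5\eta .
\]
For large $m$ we have $\alpha\geq\sigma/2$ and $0<\beta<\alpha$. Also $\beta/\alpha\leq(\delta+5\eta)/(1-\tau-5\eta)$.

The users who drop out during any time interval form a segment of $\pi$. So~\eqref{eq:typ} gives the following facts.
\begin{itemize}
\item[(f1)] At most $\beta\Ksf$ users of $\Cc$ ever drop out. At most $(\beta-2\eta)b$ of them lie in $\Ec$, and the same holds for $\Pc$.
\item[(f2)] As long as at most $\eta\Ksf$ users have dropped out since the epoch began, at most $2\eta b$ of them are sponsors.
\item[(f3)] At least $\alpha\Ksf$ users of $\Cc$, and at least $(\alpha+2\eta)b$ sponsors, lie outside $\Tc$.
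\end{itemize}
Define two families of tuples and their parameters by
\begin{align*}
\Jc_0&=\Cc^s,&n_0&=\lfloor(\alpha\Ksf)^s\rfloor,&e_0&=\lceil\eta\Ksf^s\rceil,&h_0&=\lceil(\beta\Ksf)^s\rceil,\\
\Jc_1&=\Pc\times\Cc^{s-1},&n_1&=\lfloor\alpha b(\alpha\Ksf)^{s-1}\rfloor,&e_1&=\lceil2\eta b\Ksf^{s-1}\rceil,&h_1&=\lceil\beta b(\beta\Ksf)^{s-1}\rceil .
\end{align*}
For $i\in\{0,1\}$ we have
\begin{align}
e_i/n_i=O(\eta),\qquad h_i/n_i\leq p+O(\eta).\label{eq:ratios}
\end{align}
For each $k\in\Ec$ and $J\in\Jc_i$, reserve a primary key $Z^i_{k,J}$ for sealing $W_k^i$. Its size is $\kappa_0=(1-z)/(n_0-e_0)$ if $i=0$, and $\kappa_1=z/(n_1-e_1)$ if $i=1$.

The epoch is \emph{interrupted} if one of the tests below finds that more than $\eta\Ksf$ users have dropped out since it began.

{\it Step 1: sponsoring.}
Sponsor $j$ knows the keys $Z^1_{k,J}$ for which $k\in\Ec$ and $J$ has first entry $j$. It computes $h_1$ Vandermonde parity checks of these keys. Any $h_1$ or fewer of the keys are then linear functions of the checks and the remaining keys. It seals the vector of checks with $(\Jc_0,n_0,h_0)$, using secondary keys.

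We now test for interruption. If the epoch is interrupted, its surviving members proceed as in a fallback epoch, and the epoch ends. Otherwise we delete from $\Pc$ the sponsors who have just dropped out, and we delete from $\Jc_1$ the tuples that begin with them.

{\it Step 2: batches.}
Each batch takes two rounds. First, its surviving members seal $W_k^i$ with $(\Jc_i,n_i,e_i)$ for $i=0,1$. Let $\Bc$ be the members who survive that round. Next, every surviving user deposits $\sum_{k\in\Bc}Z^i_{k,J}$ for each $i$ and each $J\in\Jc_i$ in which it appears.

We again test for interruption. If the epoch is not interrupted, then by (f2) at most $e_i$ tuples of $\Jc_i$ have lost all their entries. By Lemma~\ref{lem:seal}, $\sum_{k\in\Bc}W_k$ is stored. We add $\Bc$ to $\Ac$ and continue with the next batch, or with the next epoch if none is left. If the epoch is interrupted, we go to Step 3 with this set $\Bc$.

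{\it Step 3: recovery.}
In one round, every surviving user $u$ deposits:
\begin{itemize}
\item[(a)] the keys $Z^0_{k,J}$ and $Z^1_{k,J}$ with $k\in\Bc$ and $u$ appearing in $J$;
\item[(b)] the keys $Z^1_{k,J}$ with $k\in\Ec$ and $u$ appearing in $J$ in a position other than the first;
\item[(c)] the keys of the sponsors' seals whose tuples contain $u$.
\end{itemize}
Call a tuple \emph{dead} if none of its entries survives this round. In two further rounds, the surviving users of $\Ec$ make the following assisted deposits:
\begin{itemize}
\item[(d)] each $k\in\Bc$ deposits $Z^0_{k,J}$ for all dead $J\in\Jc_0$;
\item[(e)] each $k\in\Ec\setminus\Bc$ deposits $Z^1_{k,J}$ for all dead $J\in\Jc_1$;
\item[(f)] each user in a batch not yet processed deposits its input.
\end{itemize}
All users of $\Ec$ who survive these rounds join $\Ac$, unless they are already in it. The epoch then ends.

By (f2) and (f3), all seals in Steps 1 and 2 are admissible. Every user who survives to the end belongs to $\Ac$, and the scheme takes $O(m^3)$ rounds. The next two lemmas are proved in Appendices~\ref{app:rec} and~\ref{app:load}.

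\begin{lem}
\label{lem:rec}
If $k\in\Bc$ survives Step 3, then $W_k$ is stored.
\end{lem}

\begin{lem}
\label{lem:load}
The scheme has rates
\begin{align}
\Ra\leq1+\frac{zp}{1-p}+O(\eta),\qquad\Rp\leq1+\max\Big\{\frac{zp}{1-p},\,(1-z)p\Big\}+O(\eta).\label{eq:loads}
\end{align}
\end{lem}

Lemma~\ref{lem:rec} gives decodability, and Lemma~\ref{lem:sec} gives security. Let $\eta\to0$ and let $z$ range over the rationals in $\big(0,\frac{1-p}{2-p}\big]$. In this range the maximum in~\eqref{eq:loads} is $(1-z)p$. We obtain the pairs
\[
(\Ra,\Rp)=\Big(1+\frac{zp}{1-p},\ 1+(1-z)p\Big),
\]
all of which satisfy $\Rp+(1-p)\Ra=2$. Their closure is the segment between the two corner points of~\eqref{eq:region}. Every point of~\eqref{eq:region} is coordinatewise at least some point of this segment. This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions}
\label{sec:concl}
We found the capacity region of secure aggregation with uncoded groupwise keys for many users, an unrestricted number of rounds, and an oblivious adversary. Interaction removes the cost of these keys on average. For the most heavily loaded user, it lowers the rate to $1/(1-p/2)$ and no further.

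For the worst-case adversary, we determined the corner point $(1,1+p)$ and the order of the excess average rate with $r$ rounds. We did not determine the whole worst-case region: its smallest peak rate lies between $1/(1-p/2)$ and $1+p$. The exact region for finite $\Ksf$ is also open, and we made no attempt to minimize the key sizes or the input length.

\appendices
\section{Proof of Lemma~\ref{lem:sec}}
\label{app:sec}
The pattern is fixed, and users take only the survivor lists from the broadcasts. So all messages of colluders are functions of $V_{\Tc}$. Call the other users honest. We condition on $(W_{[\Ksf]},V_{\Tc})$ throughout.

{\it Seals.}
An honest admissible seal has at least $n$ hidden keys, and their coefficient vectors in~\eqref{eq:seal} span $\F^n$. Its mask is therefore uniform. Consider first the honest seals of inputs. They use disjoint sets of primary keys, so they are jointly uniform. The other honest seals use disjoint sets of secondary keys. They are jointly uniform even given all primary keys. Hence all honest seals, timely or late, are jointly uniform.

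{\it Deposits.}
Consider an honest deposit of a word $v$ with polynomial $f$, and put $y=(f(\theta_j):j\in\Tc)$. Since $\Usf-\Tsf+|\Tc|\leq\Usf$, we can write
\[
f=\Phi(v,y)+\rho .
\]
Here $\Phi(v,y)$ is the polynomial of least degree with values $v$ at the $\omega_i$ and values $y$ at the $\theta_j$, $j\in\Tc$. It is linear in $(v,y)$. The vector $y$ is uniform. The polynomial $\rho$ is uniform among those of degree less than $\Usf$ that vanish at all these points. Both come from fresh private randomness, and they are independent of each other and of all keys.

In~\eqref{eq:deposit}, the coordinates in $\Tc$ equal $y$ plus pads known from $V_{\Tc}$. The other coordinates are masked by hidden pads, which appear in no other message before the opening. So the honest deposit messages are jointly uniform given all primary and secondary keys and all the polynomials $\rho$.

Let $G$ consist of all honest messages before the opening, together with all the polynomials $\rho$. We have shown that $G$ is independent of $(W_{[\Ksf]},V_{\Tc})$.

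{\it Opening.}
For each opened word, the reply of user $j$ is determined by the deposit messages and $F(\theta_j)$. Splitting the deposits into those of colluders and those of honest users, we have
\[
F=\sum_{d\text{ colluding}}\mu_df_d+\Phi\Big(\sum_{d\text{ honest}}\mu_dv_d,\ \sum_{d\text{ honest}}\mu_dy_d\Big)+\sum_{d\text{ honest}}\mu_d\rho_d .
\]
The colluders' polynomials and words are functions of $V_{\Tc}$. Each $y_d$ is a function of $(G,V_{\Tc})$. The sum $\sum_d\mu_dv_d$ over all deposits equals a word of $\sum_{k\in\Ac}W_k$ minus a known combination of seals. Thus $F$ is a function of $\big(\sum_{k\in\Ac}W_k,V_{\Tc},G\big)$, and so is every message of the execution. Since $G$ is independent of $(W_{[\Ksf]},V_{\Tc})$, condition~\eqref{eq:sec} follows.

\section{Proof of Lemma~\ref{lem:rec}}
\label{app:rec}
The keys $Z^0_{k,J}$ are stored by (a) if $J$ is not dead, and by (d) if it is. By Lemma~\ref{lem:seal}, $W_k^0$ is stored.

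For $W_k^1$, fix a sponsor $j\in\Pc$ and consider the tuples of $\Jc_1$ with first entry $j$. If $j$ survives the first round of Step 3, it has deposited $Z^1_{k,J}$ for all of them by (a).

Suppose that $j$ does not survive that round. Its seal in Step 1 was timely, since it was not deleted from $\Pc$. By (f1), at most $h_0$ tuples of $\Jc_0$ are dead. So (c) and Lemma~\ref{lem:seal} show that its parity checks are stored.

Now consider a key $Z^1_{k',J}$ covered by these checks. If $J$ is not dead, a surviving entry other than $j$ deposited the key in (b). If $J$ is dead, the key is stored by (e), unless $k'\in\Bc$ or $k'$ has dropped out. By (f1), there are at most $2\eta b+(\beta-2\eta)b=\beta b$ such users $k'$, and at most $(\beta\Ksf)^{s-1}$ dead tuples that begin with $j$. Thus at most $h_1$ covered keys are missing. They are linear functions of the checks and the other covered keys, so they are stored as well.

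Hence every key $Z^1_{k,J}$ is stored, and Lemma~\ref{lem:seal} shows that $W_k^1$ is stored.

\section{Proof of Lemma~\ref{lem:load}}
\label{app:load}
Each interrupted epoch contains more than $\eta\Ksf$ dropouts. So fewer than $m$ epochs are interrupted, and at most $m$ are fallback epochs.

{\it Main costs.}
Each user sends its input at most once. This costs $1$ in an assisted deposit, and $1+O(\eta)$ in Step 2. In addition, a user pays at most one of the following three charges, which we bound using~\eqref{eq:ratios} and (f1).
\begin{itemize}
\item If its epoch is not interrupted, it may sponsor the next epoch. This costs
\[
h_1\kappa_1\,\frac{n_0}{n_0-h_0}\leq\frac{zp}{1-p}+O(\eta).
\]
\item If its epoch reaches Step 3 and it lies in $\Bc$, then (d) costs at most $h_0\kappa_0\leq(1-z)p+O(\eta)$.
\item If its epoch reaches Step 3 and it lies outside $\Bc$, then (e) costs at most $h_1\kappa_1\leq zp+O(\eta)$.
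\end{itemize}
The charges exclude each other because an interrupted epoch is followed by a fallback epoch, which has no sponsors.

{\it Costs of helping.}
The keys $Z^0_{k,J}$ and the keys of the sponsors' seals have size $O(\Ksf^{-s})$. The keys $Z^1_{k,J}$ have size $O(b^{-1}\Ksf^{1-s})$. Fix one seal and one user $u$. The keys of that seal whose tuples contain $u$ have total size $O(1/\Ksf)$, with one exception. The keys $Z^1_{k,J}$ whose tuples begin with $u$ have total size $O(1/b)$. The costs to user $u$ are therefore as follows.
\begin{itemize}
\item The deposits in Step 2 cost $O(1/b)$ per batch. Over all $m^3$ batches this is $O(m^5/\Ksf)$.
\item In (a), the exceptional keys cost $O(|\Bc|/b)=O(\eta)$. This happens at most once, because $u$ sponsors at most one epoch.
\item The remaining deposits in (a)--(c) concern $O(b)$ seals. They cost $O(b/\Ksf)=O(\eta^2)$ per interrupted epoch, and $O(\eta)$ in total.
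\item Assisted deposits occur in at most $2m$ epochs and have total size $O(b)$ in each. Assisting them costs $O(mb/\Ksf)=O(\eta)$.
\item The opening costs $O(1/\Ksf)$.
\end{itemize}
For large $\Ksf$ these sum to $O(\eta)$. Since $zp\leq zp/(1-p)$, this proves the bound on $\Rp$.

The charge for (d) is paid by at most $m\cdot2\eta b=2\eta^2\Ksf$ users. Every other user has load at most $1+zp/(1-p)+O(\eta)$. At least $(1-\delta)\Ksf$ users survive, so the bound on $\Ra$ follows.

\end{document}
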